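\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\e}{\mathrm e}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the exact cyclicity of graphics through a nilpotent point at infinity in quadratic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the exact cyclicity of graphics of quadratic systems that consist of an invariant parabola and a nilpotent point at infinity and that surround a focus. The motivating examples are the graphics $(I_2^1)$ and $(I_4^1)$ of the Dumortier--Roussarie--Rousseau program. Their nilpotent point is a saddle-node, whose unfolding contains the degenerate entry-exit problem of Huzak and Kristiansen. We prove that both graphics have cyclicity three. The cyclicity is also three when the nilpotent point is elliptic, and it is two for the graphics $(I_{12}^1)$ and $(I_{13}^1)$ through a nilpotent saddle. The upper bounds follow from a theorem on turning points on an invariant line, valid uniformly in the whole unfolding. Its proof uses exact variational formulas in place of a blow-up of the family. Finally, in the saddle-node and elliptic cases we find arbitrarily small quadratic perturbations with four limit cycles.

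\smallskip
\noindent\textbf{keywords.} Cyclicity, nilpotent singularity, entry-exit, the Dumortier--Roussarie--Rousseau program, Hilbert's 16th problem.
\end{abstract}
\maketitle

\section{Introduction}

Consider the family of quadratic systems
\begin{equation}\label{quad}
\begin{aligned}
\dot X&=\delta X-Y+lX^2+\mu_1XY+\mu_0Y^2,\\
\dot Y&=X(1+aX+Y),
\end{aligned}
\end{equation}
written in the normal form of Ye \cite{Ye}. We denote by $\X_{l,\delta}$ the vector field obtained for
\begin{equation}\label{base}
\mu_0=\mu_1=0,\quad a=a_0:=(2l-1)\delta,\qquad\text{where } l>\tfrac12,\quad \delta>0,\quad l\delta^2\le1 .
\end{equation}
Its origin is a repelling focus. Put $F=Y-(l-\frac12)X^2+\frac1{2l}$ and $\Pi(X)=\frac12X^2+\delta X+\frac1{2l}$. For $\mu_0=\mu_1=0$, system \eqref{quad} reads
\begin{equation}\label{XF}
\dot X=\Pi(X)-F,\qquad \dot F=2lXF+(a-a_0)X^2 .
\end{equation}
The parabola $F=0$ is therefore invariant for $\X_{l,\delta}$. It is a regular orbit if $l\delta^2<1$, and it contains a saddle-node if $l\delta^2=1$. Both of its ends tend to a nilpotent singularity at infinity, with which it forms a graphic $\Gamma_{l,\delta}$. The \emph{cyclicity} of $\Gamma_{l,\delta}$ is the least $N$ such that all quadratic vector fields sufficiently close to $\X_{l,\delta}$ have at most $N$ limit cycles sufficiently close to $\Gamma_{l,\delta}$, for the Hausdorff distance on the Poincar\'e disc.

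These graphics occur in the program of Dumortier, Roussarie and Rousseau \cite{DRR}, which reduces the finiteness part of Hilbert's 16th problem for quadratic systems to the study of 121 graphics. The table gives their types, see \cite[Section 6]{HK} and \cite[Section 4]{RSZ}. Its last column is our main result.
\begin{center}
\smallskip
\begin{tabular}{c|c|c|c|c}
 & nilpotent point & $l\delta^2<1$ & $l\delta^2=1$ & cyclicity\\ \hline
$l>1$ & saddle & $(I_{12}^1)$ & $(I_{13}^1)$ & $2$\\
$l=1$ & saddle-node & $(I_2^1)$ & $(I_4^1)$ & $3$\\
$\frac12<l<1$ & elliptic & hh-graphic & hh-graphic with saddle-node & $3$
\end{tabular}
\smallskip
\end{center}
For $l=1$, the parameter $C_0$ of \cite{HK} equals $\delta^{-2}$.

Zhu and Rousseau \cite{ZR} proved finite cyclicity for generic graphics through a nilpotent saddle or elliptic point. Rousseau, Shan and Zhu \cite{RSZ} proved it for $(I_{12}^1)$ and $(I_{13}^1)$. They also noted that their computation of the divergence along the parabola applies to the elliptic hh-graphic when the point has codimension three. Graphics surrounding a center, which we do not consider, are studied in \cite{RR,Lu}. The saddle-node case is more degenerate, because its unfolding contains slow-fast systems whose slow flow vanishes at the turning point. Huzak and Kristiansen \cite{HK}, building on \cite{DMS}, obtained the corresponding entry-exit formula in one chart of the parameter space. This was a step towards the finite cyclicity of $(I_2^1)$ and $(I_4^1)$, which they left to a later paper. The recent preprint \cite{OA} asserts a uniform bound for the number of limit cycles in every degree. Such a bound implies finite cyclicity but gives no value, and we do not use it. To our knowledge, the exact cyclicity was not known for any entry of the table.

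The usual method is to blow up the family. This replaces the graphic by many limit periodic sets, and limit cycles can be near several of them at once. We instead parametrize all orbits by their height at the turning point and study the logarithm $M$ of the multiplier. In the saddle-node and elliptic cases, we show that all relevant critical points of $M$ are nondegenerate maxima. The argument covers simultaneously the slow-fast regime and the regimes in which orbits pass near small saddles or saddle-nodes.

Section \ref{sec:results} contains the local model and the statements. In Section \ref{sec:var} we derive the variational formulas. The theorem on turning points is proved in Sections \ref{sec:pos} and \ref{sec:neg}. In Section \ref{sec:DRR} we apply it to the graphics $\Gamma_{l,\delta}$ and construct the limit cycles that make the bounds sharp.

\section{Turning point model and statement of results}\label{sec:results}

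\subsection{Normal form}
Our local model is
\begin{equation}\label{model}
\dot x=-y-G(x,\mu),\qquad \dot y=-xy,\qquad |x|\le V,\quad y>0,
\end{equation}
where $G$ is $C^\infty$, $V>0$ is small and $\mu$ is a finite-dimensional parameter close to $0$. We suppress $\mu$ and write
\[
G'(x)=-m+xk(x),\qquad \lambda=k(0).
\]
We suppose that, for $\mu=0$,
\begin{equation}\label{hyp}
G(0)=m=0,\qquad \lambda=\lambda_0<1,\qquad k'(0)>0 .
\end{equation}
We always take $V$ and $\mu$ so small that $k\le(1+\lambda_0)/2$, $k'>0$ and $|xk''|\le k'/2$.

\begin{lemma}\label{lem:NF}
Every quadratic vector field close to $\X_{l,\delta}$ can be brought to the form \eqref{quad}, with nearby parameters, by an affine map and a time scaling close to the identity. Near the nilpotent point, \eqref{quad} is analytically orbitally equivalent to \eqref{model}, where $\mu$ is the deviation of the five parameters from \eqref{base}. We have
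\[
G(0)=-\mu_0,\qquad m=\frac{\mu_1+\delta\mu_0}{\sqrt{1+\mu_0}},
\]
and \eqref{hyp} holds with $\lambda_0=2-2l$. Each line $x=\mathrm{const}$ is a ray $X/Y=\mathrm{const}$, on which $y$ is proportional to $1/Y$.
\end{lemma}
\begin{proof}
Move the focus to the origin, and let $B$ and $N$ be the linear and quadratic parts of the field. For $\X_{l,\delta}$, the cubic form $\det(B\,\cdot\,,N(\cdot))$ has the simple factor $X$. For a nearby field it therefore vanishes on a vector $e$ close to $(0,1)$. In the basis $(-Be,e)$, the second component of the field is divisible by $X$. Scaling $X$, $Y$ and time gives \eqref{quad}.

Put $(X,Y)=(v/\rho,1/\rho)$ and multiply the field by $\rho$. Then
\begin{equation}\label{chart}
\dot v=-\rho\Delta(v)-g(v),\qquad \dot\rho=-\rho v(1+av+\rho),
\end{equation}
with $\Delta=1-\delta v+v^2$ and $g=-\mu_0-\mu_1v+(1-l)v^2+av^3$. Let $\rho=y\phi(v)$, where $\phi'/\phi=v/\Delta$ and $\phi(0)=1$. After division by $\phi\Delta$ we get $\dot v=-y-G$, $\dot y=-qy$, where
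\[
G=\frac g{\phi\Delta},\qquad q=\frac{v(1+av-g/\Delta)}{\phi\Delta}.
\]
Define $x=\sqrt{1+\mu_0}\,v+O(v^2)$ by $x\,dx=q\,dv$. Division by $q/x>0$ yields \eqref{model}, and
\[
\frac1x\frac{dG}{dx}=\frac{g'\Delta-(3v-\delta)g}{v\bigl((1+av)\Delta-g\bigr)} .
\]
For $\mu=0$ this equals $2-2l+l(4l-1)\delta\,v+O(v^2)$.
\end{proof}

Put $w=y+G$ and $s=\log y$. In the region $w>0$, the orbits are graphs of solutions of
\begin{equation}\label{ode}
\frac{ds}{dx}=\frac xw .
\end{equation}
On $w=0$ we have $\dot w=-xy$, so a solution cannot reach $w=0$ as $|x|$ increases. Also, $dy/dx$ is bounded for large $y$. Hence every solution with $w(0)>0$ exists on $[-V,V]$. These are exactly the orbits that cross the strip from $x=V$ to $x=-V$. We parametrize them by $\sigma=s(0)$ and put $s_\pm(\sigma)=s(\pm V)$.

For $\mu=0$, the variable $Z=y/x^2$ satisfies
\begin{equation}\label{Z}
x\frac{dZ}{dx}=\frac{Z}{Z+G/x^2}-2Z .
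\end{equation}
There is a hyperbolic saddle at $x=0$, $Z=(1-\lambda_0)/2$. Its invariant curve gives the \emph{separatrix}
\begin{equation}\label{sep}
y_*(x)=\tfrac12(1-\lambda_0)x^2+O(x^3),\qquad w_*(x)=\tfrac12x^2+O(x^3).
\end{equation}
We put $s^*_\pm=\log y_*(\pm V)$. The sign of the right hand side of \eqref{Z} describes the other solutions as $|x|$ decreases. Those above $y_*$ reach $x=0$ at a positive height. Those below $y_*$ tend to the node $Z=0$ if $\lambda_0>0$, and they leave the region $w>0$ if $\lambda_0<0$.

\subsection{Statement of the main results}
We now close the separatrix by a return from $x=-V$ to $x=V$. We suppose that, whenever it exists, this return is given near $s_\pm^*$ by
\begin{equation}\label{return}
\Phi_+(s_+)=\kappa\,\Phi_-(s_-).
\end{equation}
Here $\kappa=\kappa(\mu)>0$ has a finite limit $\kappa_0\ge0$ as $\mu\to0$. The functions $\Phi_\pm$ depend on $\mu$ and converge in $C^3$, as $\mu\to0$, to functions with positive derivative. A regular return has this form with $\kappa=1$, and a return through a saddle-node has it with $\kappa_0=0$. The periodic orbits near the graphic correspond to the zeros of
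\[
d(\sigma)=\Phi_+(s_+(\sigma))-\kappa\,\Phi_-(s_-(\sigma))
\]
on the interval $I=\{\sigma:\ |s_\pm(\sigma)-s_\pm^*|<\nu\}$, where $\nu>0$ is small.

For $\mu=0$, extend $\Phi_\pm$ to a first integral $\Phi(x,s)$ near the two branches of the separatrix. Along the separatrix, define
\begin{equation}\label{gammabeta}
\gamma=\kappa_0\lim_{x\to0^+}\frac{\Phi_s(-x)}{\Phi_s(x)},\qquad
\beta(x)=-\operatorname{sgn}(x)\left(\frac{\Phi_{ss}}{\Phi_s}-\frac{y_*}{w_*}+k\right).
\end{equation}
The limit exists by the proof of Lemma \ref{lem:basic}. The number $\gamma$ is the multiplier of the graphic, and $\beta$ measures the nonlinearity of the return. Neither changes if we decrease $V$ and transport $\Phi_\pm$ by the flow.

\begin{theorem}\label{thm:local}
Consider \eqref{model} and \eqref{return}. Suppose that \eqref{hyp} holds and that $\gamma<1$. If $\lambda_0>\frac12$, suppose also that $\beta(x)>0$ for all small $x\ne0$. Then, for all sufficiently small $\mu$ and $\nu$, the number of zeros of $d$ on $I$, counted with multiplicity, is at most three if $\lambda_0\ge0$ and at most two if $\lambda_0<0$.
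\end{theorem}

No relation between the small parameters is assumed, and $G$ may have zeros. For quadratic systems we obtain the following.

\begin{theorem}\label{thm:quad}
Let $l>\frac12$, $\delta>0$ and $l\delta^2\le1$. Inside the space of all quadratic vector fields, the cyclicity of $\Gamma_{l,\delta}$ is three if $l\le1$ and two if $l>1$. The upper bounds also hold when limit cycles are counted with multiplicity. In particular, $(I_2^1)$ and $(I_4^1)$ have cyclicity exactly three.
\end{theorem}

\begin{cor}\label{cor:four}
If $l\le1$, then every neighborhood of $\X_{l,\delta}$ contains a quadratic vector field with three limit cycles around the origin and a further limit cycle around a second singular point.
\end{cor}

\section{Variational equations}\label{sec:var}

\subsection{Notation and identities}
Along a solution of \eqref{ode}, define
\[
p=\frac{\partial s}{\partial\sigma},\qquad r=\frac{\partial\log p}{\partial\sigma},\qquad \zeta=\frac yw,\qquad E=pw,\qquad D=w-E .
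\]
We also use the functions
\[
\chi=k-\lambda,\qquad \alpha=\frac{G'}x=k-\frac mx,\qquad \omega=\alpha'=k'+\frac m{x^2}.
\]
We write $y_0,w_0,\zeta_0$ for values at $x=0$, and $p_\pm,r_\pm$ for values at $x=\pm V$. The variational equation is
\begin{equation}\label{p}
\frac{dp}{dx}=-\frac{xy}{w^2}\,p,\qquad p(0)=1 .
\end{equation}
In particular, $0<p\le1$ and $p$ decreases with $|x|$.

On each half $\pm x\ge0$, we may use as a variable any of the increasing quantities
\[
\xi=|x|,\qquad S=s-\sigma,\qquad t=\int_0^\xi\frac{d\xi}w .
\]
They satisfy $dS=\xi\,dt$ and $\alpha\,dS=k\,dS\mp m\,dt$. Since $dw/dS=y+\alpha w$, we have
\begin{equation}\label{S}
\frac{dp}{dS}=-\zeta p,\qquad \frac{dE}{dS}=\alpha E,\qquad \frac{dD}{dS}=y+\alpha D,\qquad \xi^2=2\int_0^Sw\,dS .
\end{equation}

Let $\tau=\int_{-V}^Vdx/w$ be the passage time, and put
\[
A=-\frac{d\tau}{d\sigma}=\int_{-V}^V\frac{\zeta p}w\,dx=\int_{-V}^V\frac{|dp|}{|x|}>0 .
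\]
Integration by parts and the monotonicity of $p$ give
\begin{equation}\label{A}
A=\frac{2-p_+-p_-}V+\int_{-V}^V\frac{1-p}{x^2}\,dx,\qquad A\ge\frac{1-p(x)}{|x|}\quad\text{for } x\neq0 .
\end{equation}
We need two expressions for $r$:
\begin{equation}\label{r}
r=\int_0^x(1-2\zeta)\,dp=\zeta_0-\zeta p+\int_0^x\alpha\,dp .
\end{equation}
The first follows by differentiating $\log p=-\int_0^x xy\,w^{-2}dx$ with respect to $\sigma$. The second follows in the same way from
\begin{equation}\label{logp}
\log p=\log w_0-\log w+\int_0^x\frac{G'}w\,dx .
\end{equation}
Replacing $\alpha$ by $k$ in \eqref{r} changes the integral by at most $|m|A$.

\subsection{The multiplier}
We have
\begin{equation}\label{dprime}
d'=\Phi_+'p_+\,(1-\e^{M}),\qquad M(\sigma):=\log\frac{\kappa\,\Phi_-'p_-}{\Phi_+'p_+}.
\end{equation}
Define
\[
\psi_\pm(s)=\log\Phi_\pm'(s)-\log\bigl(\e^s+G(\pm V)\bigr)+\lambda s,\qquad \beta_\pm=\mp\bigl(\psi_\pm'(s_\pm)+\chi(\pm V)\bigr).
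\]
For $\mu=0$ and $s_\pm=s_\pm^*$, the numbers $\beta_\pm$ equal $\beta(\pm V)$.

\begin{lemma}\label{lem:M}
On $I$ we have
\begin{align}
M&=\log\kappa+\psi_-(s_-)-\psi_+(s_+)+\int_{-V}^V\frac{m-x\chi}{w}\,dx,\label{M0}\\
M'&=\int_{-V}^Vk'p\,dx-mA+\beta_+p_++\beta_-p_-,\label{M1}\\
M''&=\int_{-V}^V\omega rp\,dx+\sum_\pm\Bigl(\bigl(\beta_\pm+\tfrac mV\bigr)r_\pm p_\pm+O(p_\pm^2)\Bigr).\label{M2}
\end{align}
\end{lemma}
\begin{proof}
Insert $G'=\lambda x+x\chi-m$ into \eqref{logp}. The term $\lambda x/w$ integrates to $\lambda(s-\sigma)$, which gives \eqref{M0}. The $\sigma$-derivative of $-x\chi/w$ is $-\chi\,dp/dx$, and integration by parts gives \eqref{M1}. Finally, \eqref{M2} follows from \eqref{M1} and \eqref{A}.
\end{proof}

\subsection{Estimates along sequences}
Fix $V$. An \emph{admissible sequence} is a sequence of parameters $\mu\to0$, together with solutions of \eqref{ode} on $[-V,V]$ such that $s_\pm\to s_\pm^*$. A statement that holds eventually along every admissible sequence holds on $I$ for all small $\mu$ and $\nu$. Limits and $o(1)$ terms refer to such a sequence, and inequalities are meant for its late terms. The letters $c$ and $C$ denote positive constants. We fix $0<\eta<-\log\gamma$, with $\log 0=-\infty$.

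\begin{lemma}\label{lem:basic}
Along an admissible sequence, the following hold.
\begin{enumerate}
\item[(a)] $y_0\to0$, $w_0\to0$, and $p(x)\to0$ for each $x\ne0$.
\item[(b)] On each half, $\int_0^Vp(1-p)\,d\xi\ge cp_\pm$. If $\lambda_0\le\frac12$, then $p_\pm^{-1}\int_0^Vp(1-p)\,d\xi\to\infty$.
\item[(c)] If the intervals $\mathcal T\ni0$ shrink to $\{0\}$, then
\[
\log\kappa+\psi_-(s_-)-\psi_+(s_+)-\int_{[-V,V]\setminus\mathcal T}\frac{x\chi}w\,dx\le-\eta .
\]
In particular, $M\le m\tau-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The solutions converge to $y_*$ on compact subsets of $x\ne0$, and $y$ increases with $|x|$. By \eqref{sep}, $\xi y_*/w_*^2=2(1-\lambda_0)/\xi+O(1)$. Together with \eqref{p}, this gives (a). It also shows that $p/p_\pm$ converges pointwise to a function comparable with $(V/\xi)^{2(1-\lambda_0)}$. Thus (b) follows from Fatou's lemma.

For $\mu=0$, the function $\psi=\log\Phi_s-\log w_*+\lambda_0\log y_*$ has the bounded derivative $-x\chi/w_*$ along each branch of the separatrix. Using \eqref{sep} again, we get
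\[
\log\gamma=\log\kappa_0+\psi_-(s_-^*)-\psi_+(s_+^*)-\int_{-V}^V\frac{x\chi}{w_*}\,dx .
\]
Since $x\chi\ge0$, Fatou's lemma gives (c).
\end{proof}

\begin{lemma}\label{lem:slow}
Suppose that $m\ge0$ and $m^2/w_0\to0$. Then, uniformly on both halves and for $0\le S'\le S$,
\begin{gather}
m\bigl(t(S)-t(S')\bigr)\le o(1)(1+S-S'),\label{mt}\\
\log\frac{E(S)}{E(S')}=\int_{S'}^Sk\,dS+o(1)(1+S-S'),\label{E}\\
c\,y\min(1,S)\le D\le C\,y\min(1,S).\label{D}
\end{gather}
Moreover, $t(1)\le C/\sqrt{w_0}$, and $\xi^2\ge c\max(w_0,y)$ for $S\ge1$. The constants do not depend on $V$.
\end{lemma}
\begin{proof}
As long as $S\le1$ and $mt\le1$, we have $w\ge E\ge cw_0$ by \eqref{S}. Hence $\xi^2\ge cw_0S$ and $t=\int dS/\xi\le C/\sqrt{w_0}$. The last bound is $o(1/m)$, so these estimates persist up to $S=1$. For $S\ge1$ we then have $m/\xi\to0$. This proves \eqref{mt} and \eqref{E}. By \eqref{S},
\[
D(S)=y(S)\int_0^S\e^{-(S-S')}\frac{E(S)}{E(S')}\,dS' .
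\]
Since $k$ is bounded and $k\le(1+\lambda_0)/2<1$, \eqref{D} follows. Finally, $\xi^2\ge2\int_0^S D\,dS\ge cy$ for $S\ge1$.
\end{proof}

The next lemma shows that, at the critical points which matter, the orbit passes the turning point very close to the invariant line.

\begin{lemma}\label{lem:close}
Along an admissible sequence with $m\tau\ge\eta$ and $M'\ge0$, we have $mA\to0$ and $\zeta_0\to0$. If $\lambda_0\le0$, then also $m^2/w_0\to0$.
\end{lemma}
\begin{proof}
Note that $m>0$. By \eqref{M1} and Lemma \ref{lem:basic}(a), $mA\to0$. Passing to subsequences, it suffices to consider two cases.

\emph{Case 1: $m^2/w_0\to0$.} Lemma \ref{lem:slow} gives $\tau\le C/\sqrt{w_0}+C/\sqrt{y_0}$. Since $m\tau\ge\eta$, we get $y_0\le Cm^2$. Hence $\zeta_0\to0$.

\emph{Case 2: $w_0\le C_1m^2$.} We work on $x\ge0$. Suppose first that $\lambda_0\le0$. For $\xi\le8C_1m$ we have $k\xi\le m/2$, so $E\le w_0\e^{-mt/2}$. As long as also $p\ge\frac12$, we have $d\xi/dt=w\le2E$, and therefore $\xi\le4w_0/m\le4C_1m$. So $p$ reaches $\frac12$ at some $\xi\le4C_1m$. By \eqref{A}, $mA\ge1/(8C_1)$, which is impossible. Thus Case 2 does not occur when $\lambda_0\le0$.

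Now let $\lambda_0>0$, and suppose that $\zeta_0\ge c$ along a subsequence. Stop at the first point where $mt=1$, $S=1$ or $p=\frac12$. Up to this point, $E$ and $w$ are comparable with $w_0$. Hence $\zeta\ge c$ and $\xi\le Cw_0/m\le Cm$. If we stop because $mt=1$, then $mA\ge m\int\zeta p\,dt\ge c$. Otherwise $1-p\ge c$ at the stopping point, and \eqref{A} again gives $mA\ge c$. This contradiction shows that $\zeta_0\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:local} for $\lambda_0\ge0$}\label{sec:pos}

\begin{proposition}\label{prop:max}
Let $\lambda_0\ge0$, and let $V$ be sufficiently small. Along every admissible sequence with $m\tau\ge\eta$ and $M'=0$, we eventually have $M''<0$.
\end{proposition}

This implies the theorem. Indeed, suppose that $d$ has four zeros on $I$, counted with multiplicity. By \eqref{dprime} and Rolle's theorem, $M$ has three. Let $\sigma_3$ be the largest of these three. Lemma \ref{lem:basic}(c) gives $m\tau(\sigma_3)\ge\eta$. Since $\tau$ is decreasing, $m\tau\ge\eta$ for all $\sigma\le\sigma_3$ in $I$. On this interval $M'$ has two zeros, counted with multiplicity. This is impossible if $M''<0$ at each zero of $M'$.

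\begin{remark}
The following heuristic, which is not used below, relates Proposition \ref{prop:max} to \cite{HK}. In the slow-fast regime, an orbit follows $y=0$ from an entry point $x_{\rm in}>0$ to an exit point $x_{\rm out}<0$, and $p$ is close to the indicator function of $[x_{\rm out},x_{\rm in}]$. Then \eqref{M1} becomes
\[
M'\approx\bigl(x_{\rm in}+|x_{\rm out}|\bigr)\Bigl(k'(0)-\frac m{x_{\rm in}|x_{\rm out}|}\Bigr),
\]
which changes sign at most once, from $+$ to $-$, as $\sigma$ increases.
\end{remark}

We now prove the proposition. Lemma \ref{lem:close} applies throughout. In particular, $r_\pm$ are bounded, by \eqref{r}.

\subsection{The case $\lambda_0>0$}
Take $V$ so small that $k\ge\lambda_0/2$ and, if $\lambda_0>\frac12$, $\beta(\pm V)>0$. We claim that $r\le-c(1-p)$ on $[-V,V]$. The second formula in \eqref{r} gives
\begin{equation}\label{rz}
r+\zeta p\le o(1)-\tfrac12\lambda_0(1-p).
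\end{equation}
This proves the claim where $p\le\frac78$. Now start from $x=0$. As long as $\zeta\le\frac14$, the first formula in \eqref{r} gives
\[
-(1-p)\le r\le-\tfrac12(1-p),
\]
and then \eqref{rz} gives $\zeta p\le1-p+o(1)$. So $\zeta$ cannot reach $\frac14$ while $p\ge\frac78$. The claim follows.

The integral in \eqref{M2} is therefore at most $-c\int_{-V}^V p(1-p)\,dx$. By Lemma \ref{lem:basic}, it dominates the terms $O(p_\pm^2)$. If $\lambda_0\le\frac12$, it also dominates the remaining boundary terms. If $\lambda_0>\frac12$, those terms are negative. Hence $M''<0$.

\subsection{The case $\lambda_0=0$}
Here $r$ can change sign, so we integrate by parts. Take $V$ so small that $|k|\le\frac18$. Lemma \ref{lem:slow} applies and gives
\begin{equation}\label{E4}
E(S)\le2\e^{(S-S')/4}E(S'),\qquad 0\le S'\le S .
\end{equation}
By \eqref{M2}, it suffices to prove that on each half
\begin{equation}\label{goal}
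-\frac1{p_\pm}\int_0^V\omega rp\,d\xi\longrightarrow\infty .
\end{equation}

\emph{Step 1: an identity.} Put $K=\int_0^x\omega(1-p)\,dx$. Integration by parts in \eqref{r} gives $-r=\zeta p+\alpha(1-p)-\zeta_0-K$. On the other hand, $pD=E(1-p)$, so \eqref{S} gives $d(pD)/dS=E\,(\zeta p+\alpha(1-p))$. Therefore
\[
-rp=\frac1\xi\frac{d(pD)}{d\xi}-p\,(\zeta_0+K).
\]
Let $\Omega=\omega/\xi=k'/\xi+m/\xi^3$. Since $m>0$ and $|xk''|\le k'/2$, we have $-d\Omega/d\xi\ge\omega/(2\xi^2)$. For every $\xi_1\in(0,V)$, it follows that
\begin{equation}\label{parts}
-\int_{\xi_1}^V\omega rp\,d\xi\ge-(\Omega pD)(\xi_1)+\int_{\xi_1}^V\omega p\Bigl(\frac D{2\xi^2}-\zeta_0-K\Bigr)d\xi .
\end{equation}

\emph{Step 2: the error terms.} We show that, if $V$ is small and $R\ge1$ is large, then
\begin{equation}\label{err}
\zeta_0+|K|\le\frac D{4\xi^2}\qquad\text{for } S\ge R .
\end{equation}
The constants in this step do not depend on $V$. Put $U(S)=\int_0^SE\,dS$. By \eqref{S} and \eqref{D}, we have $\xi^2\le2U+Cy$ and $D\ge cy$ for $S\ge1$. So it suffices to make $(\zeta_0+|K|)(1+U/y)$ small. We have $\zeta_0\to0$, and $|K|\le CV+mA$ by \eqref{A}. Moreover, \eqref{E4} gives $\zeta_0U/y\le2S\e^{-3S/4}$.

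It remains to estimate $|K|U/y$. For $S'\le S$, \eqref{E4} gives
\[
U(S)\le U(S')+8\e^{(S-S')/4}E(S'),\qquad \tfrac13\min(1,S')E(S')\le U(S')\le\tfrac12\xi(S')^2 .
\]
Hence $\min(1,S')\,U(S)\le C\e^{(S-S')/4}\xi(S')^2$. Now $|K|=\int_0^S\Omega D\,dS'$ and $\Omega\xi^2=k'\xi+m/\xi$. Using \eqref{D} and then \eqref{mt}, we obtain
\[
\frac{|K|U}y\le C\int_0^S\Bigl(V+\frac m{\xi(S')}\Bigr)\e^{-3(S-S')/4}\,dS'\le CV+o(1).
\]
This proves \eqref{err}. We fix such $V$ and $R$.

\emph{Step 3: conclusion.} Let $\xi_1$ be the point where $S=R$. On every fixed interval $0\le S\le T$ we have $y\to0$, hence $\xi\to0$ and $k\to0$. By \eqref{S} and \eqref{E}, uniformly on this interval,
\[
\zeta\to0,\qquad p\to1,\qquad w\sim E\sim w_0,\qquad \xi^2\sim2w_0S,\qquad D\sim y_0(\e^S-1).
\]
In particular, $r\le0$ on $[0,\xi_1]$, by the first formula in \eqref{r}. We also have $(\Omega pD)(\xi_1)\le2\Omega(\xi_1)y_0\e^R$. Since $\Omega(\xi)\ge c\,\Omega(\xi_1)(\xi_1/\xi)^3$ for $\xi\ge\xi_1$, and $d\xi/\xi=w\,dS/\xi^2$,
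\[
\int_{\xi_1}^V\frac{\omega pD}{\xi^2}\,d\xi\ge c\,\Omega(\xi_1)\,y_0\int_R^T\Bigl(\frac RS\Bigr)^{3/2}\frac{\e^S-1}S\,dS ,
\]
with $c$ independent of $T$. The last integral diverges as $T\to\infty$. So the boundary term in \eqref{parts} is eventually at most one eighth of the left hand side of this inequality. Together with \eqref{err}, this gives
\[
-\int_0^V\omega rp\,d\xi\ge\frac18\int_{\xi_1}^V\frac{\omega pD}{\xi^2}\,d\xi .
\]
Here $\xi_1\to0$ and $\omega\ge c$. Pointwise, $D/\xi^2\to w_*/\xi^2\ge c$, and $p/p_\pm$ converges to a function comparable with $(V/\xi)^2$. Fatou's lemma yields \eqref{goal}, and Proposition \ref{prop:max} is proved. \qed

\section{Proof of Theorem \ref{thm:local} for $\lambda_0<0$}\label{sec:neg}

\begin{proposition}\label{prop:saddle}
Let $\lambda_0<0$, and let $V$ be sufficiently small. There is no admissible sequence along which $M\ge0$ and $M'\ge0$.
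\end{proposition}

It follows that $M'<0$ at every zero of $M$ on $I$. Thus $M$ has at most one zero, which is simple, and the theorem follows from \eqref{dprime}.

\begin{proof}
Take $V$ so small that $k\le\lambda_0/2$, and suppose that such a sequence exists. By Lemma \ref{lem:basic}(c), $m\tau\ge\eta$. Hence Lemmas \ref{lem:slow} and \ref{lem:close} apply. Put $T=-\log\zeta_0\to\infty$, so that $y=w_0\e^{S-T}$. By \eqref{E} and \eqref{D},
\begin{equation}\label{EG}
cw_0\e^{-CS}\le E\le Cw_0\e^{-cS},\qquad |G|=|E+D-y|\le Cw_0\bigl(\e^{-cS}+\e^{S-T}\bigr).
\end{equation}
Since $G(0)\sim w_0$ and $m=o(\sqrt{w_0})$, the function $G$ has a zero on each half, with $\xi$ comparable to $\sqrt{w_0}$. Let $\lambda_\pm$ be the values of $\alpha$ at these zeros. Then $\lambda_\pm\to\lambda_0$.

For small $c$, the region $\xi\ge c\sqrt{w_0}$ contains these zeros and the set $S\ge1$. In this region, the derivatives of $G$ and $\alpha$ with respect to $\xi^2/2$ are $\alpha\le\lambda_0/4$ and $\pm\omega/\xi=o(1/w_0)$, respectively. Hence \eqref{EG} gives
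\begin{equation}\label{alpha}
|\alpha-\lambda_\pm|\le o(1)\bigl(\e^{-cS}+\e^{S-T}\bigr)\qquad\text{for } S\ge1 .
\end{equation}
For $S\le1$ we use $|\alpha-\lambda|\le C\xi+m/\xi$ and \eqref{mt}. Altogether,
\begin{equation}\label{L1}
\int_0^T|\alpha-\lambda_\pm|\,dS\to0 .
\end{equation}

The integral in \eqref{M0} equals the integral of $(\alpha-\lambda)\,dS$ over $x<0$ minus the same integral over $x>0$. By \eqref{L1}, the set $\mathcal T=\{S\le T\}$ contributes $(\lambda_--\lambda_+)T+o(1)$. This set is $\{y\le w_0\}$, so it shrinks to $\{0\}$. Outside it we have $\xi^2\ge cy$, and so $m\int dt\le Cm/\sqrt{w_0}\to0$. Lemma \ref{lem:basic}(c) now gives
\begin{equation}\label{gap}
0\le M\le(\lambda_--\lambda_+)T-\eta+o(1).
\end{equation}

Next, differentiation of \eqref{M0} gives
\[
M'=\int_{x>0}(\alpha-\lambda)\,|dp|-\int_{x<0}(\alpha-\lambda)\,|dp|+O(p_++p_-).
\]
By \eqref{S}, \eqref{D} and \eqref{EG},
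\[
|dp|\le\frac yE\,dS\le C\e^{CS-T}dS,\qquad\text{and}\qquad p\le\frac ED\le C\e^{T-(1+c)S}\quad\text{for } S\ge1 .
\]
Fix a small $\vartheta>0$, and split $\int|\alpha-\lambda_\pm|\,|dp|$ at $S=\vartheta T$ and $S=(1-\vartheta)T$. Each of the three parts is $O(\e^{-cT})$. For the first, use the bound on $|dp|$ and \eqref{L1}. For the second, use \eqref{alpha}. For the third, use the bound on $p$ and the boundedness of $\alpha$. The bound on $p$ also gives $p_\pm=O(\e^{-cT})$. Thus
\[
M'=\lambda_+-\lambda_-+O(\e^{-cT}).
\]
By \eqref{gap}, $\lambda_+-\lambda_-\le-\eta/(2T)$. Hence $M'<0$, a contradiction.
\end{proof}

\section{The graphics at infinity in the Dumortier--Roussarie--Rousseau program}\label{sec:DRR}

We now prove Theorem \ref{thm:quad} and Corollary \ref{cor:four}. We use the coordinates of Lemma \ref{lem:NF}. For $\mu=0$ the separatrix is the parabola, and $x\to0^\pm$ corresponds to $X\to\pm\infty$, with $|x|$ comparable to $1/|X|$.

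\subsection{The upper bounds}
We check the hypotheses of Theorem \ref{thm:local}.

If $l\delta^2<1$, we take $\kappa=1$, and we let $\Phi_\pm$ be the value of $F$ at the point where the orbit meets $X=0$ near the parabola.

If $l\delta^2=1$, then by \eqref{XF} the point $X=-\delta$, $F=0$ is a saddle-node of multiplicity two, with nonzero eigenvalue $-2l\delta$. We use the normal form theorem of Ilyashenko and Yakovenko \cite{IY}. For any finite $j$, it provides a local $C^j$ family of orbital equivalences between the unfolding of such a point and
\[
\dot u=\frac{u^2+e_0(\mu)}{1+e_1(\mu)u},\qquad \dot z=-z,\qquad e_0(0)=0 .
\]
We orient $z$ like $F$, and we let $\Phi_\pm$ be the value of $z$ where the orbit meets $u=\pm u_0$. A passage between these sections exists only if $e_0>0$. It is then $z\mapsto\kappa z$, with $\kappa\to0$ as $\mu\to0$. So \eqref{return} holds and $\gamma=0$.

Now let $\mu=0$. Along each regular arc of the parabola, write
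\[
\Phi=\mathrm{const}+\frac F{J(X)}+\cN(X)\frac{F^2}{J(X)^2}+o(F^2),\qquad J>0 .
\]
Substitution in \eqref{XF} gives
\begin{equation}\label{JN}
\frac{J'}J=\frac{2lX}\Pi,\qquad \cN'=-\frac{2lXJ}{\Pi^2}.
\end{equation}
By Lemma \ref{lem:NF}, $\partial_s=-X\partial_X-Y\partial_Y$. So on the parabola
\[
F_s=(l-\tfrac12)X^2+\tfrac1{2l},\qquad F_{ss}=-3(l-\tfrac12)X^2-\tfrac1{2l},\qquad \Phi_s=F_s/J .
\]
For $l\delta^2<1$ we obtain, as in \cite{RSZ},
\[
\log\gamma=\mathrm{p.v.}\int_{-\infty}^\infty\frac{2lX}{\Pi}\,dX=-\frac{4\pi l\delta}{\sqrt{1/l-\delta^2}}<0 .
\]

It remains to check the sign of $\beta$ when $\lambda_0>\frac12$, that is, when $l<\frac34$. Put
\[
\widetilde\cN=\cN+\frac{2l}{2l-1}\frac J\Pi .\qquad\text{By \eqref{JN},}\qquad \widetilde\cN'=-\frac{2l\delta}{2l-1}\frac J{\Pi^2}<0 .
\]
Since $J$ is comparable with $|X|^{4l}$ at infinity, $\widetilde\cN$ has finite limits $\cN_\pm$ as $X\to\pm\infty$, and $\widetilde\cN-\cN_\pm=O(J/|X|^3)$. Therefore
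\[
\frac{\Phi_{ss}}{\Phi_s}=\frac{F_{ss}}{F_s}+\frac{4lX^2}\Pi-\frac{4l}{2l-1}\frac{F_s}\Pi+2\widetilde\cN\Phi_s=4l-3+2\cN_\pm\Phi_s+O(|X|^{-1}).
\]
Moreover, $k-y_*/w_*=2\lambda_0-1+O(x)=3-4l+O(|X|^{-1})$. The constants cancel, and
\[
\beta=\mp2\cN_\pm\Phi_s+O(|X|^{-1}).
\]
As $\Phi_s$ is comparable with $|X|^{2-4l}\gg|X|^{-1}$, it suffices to arrange that $\cN_+<0<\cN_-$.

For any constant $h$, we may replace $\Phi_+$ by $\Phi_++h\Phi_+^2$ and $\Phi_-$ by $\Phi_-+h\kappa\Phi_-^2$. This changes neither the return nor $\gamma$. It adds $h$ to $\cN_+$ and $h\kappa_0$ to $\cN_-$. If $l\delta^2<1$, then $\cN_+<\cN_-$ and $\kappa_0=1$, so a suitable $h$ exists.

If $l\delta^2=1$, we choose $h$ so that $\cN_+<0$, and we must show that $\cN_->0$. To the left of the saddle-node, $\Phi=z\,\mathcal E(u)$ with $\mathcal E'/\mathcal E=(1+e_1u)/u^2$. The parabola is a center manifold, so $z$ is flat in $u$ along it. Hence $2\cN/J=\Phi_{FF}/\Phi_F=O(u^{-2})$. By \eqref{JN}, $J$ is flat as $X\to-\delta^-$. So $\widetilde\cN\to0$ as $X\to-\delta^-$. Since $\widetilde\cN$ is strictly decreasing, $\cN_->0$.

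Theorem \ref{thm:local} now gives the upper bounds in Theorem \ref{thm:quad}.

\subsection{The lower bounds}\label{sec:lower}
The graphic $\Gamma_{l,\delta}$ depends continuously on $(l,\delta)$, so its cyclicity is upper semicontinuous. We may therefore assume that $l\delta^2<1$ and $l\ne1$. In particular, the lower bound for $(I_2^1)$ and $(I_4^1)$ will follow by letting $l\to1^-$. We fix $l$ and $\delta$ and vary $a,\mu_0,\mu_1$. We have $\kappa=1$, and $\Phi_\pm(s_\pm^*)=0$ for $\mu=0$. All solutions used below can be chosen arbitrarily close to the separatrix, so the resulting limit cycles are arbitrarily close to $\Gamma_{l,\delta}$.

First let $\mu_0=\mu_1=0$. Then $\lambda=2-2l$ for every $a$, and the separatrix \eqref{sep} depends continuously on $a$. Let $d_*(a)$ be the value of $\Phi_+-\Phi_-$ on its two branches. Thus $d(\sigma)\to d_*(a)$ as $\sigma\to-\infty$. We claim that
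\begin{equation}\label{split}
\operatorname{sgn}d_*(a)=\operatorname{sgn}(a_0-a).
\end{equation}
Indeed, on each branch $F=o(X^2)$ at infinity. Put $\tilde J=\exp\int_0^X(2lX/\dot X)\,dX=|X|^{4l+o(1)}$. By \eqref{XF}, $F/\tilde J$ tends to $0$ at infinity, and its derivative with respect to $X$ has the sign of $a-a_0$. At $X=0$, the value of $F$ therefore has the sign of $a-a_0$ on the left branch, and the opposite sign on the right branch. This proves \eqref{split}.

For $\mu=0$, Lemma \ref{lem:basic}(c) gives $M<0$, so $d'>0$ on $I$. We fix a very negative $\sigma_1$. Then
\begin{equation}\label{inner}
d(\sigma_1)>0 ,
\end{equation}
and this persists for all sufficiently small $\mu$.

\emph{The saddle case $l>1$.} Take $\mu_1=0$ and $\mu_0=\epsilon>0$ small. Then $m>0$, and $(x,y)=(0,\epsilon)$ is a hyperbolic saddle of \eqref{model}. As $\sigma\downarrow\log\epsilon$, the solutions tend to two of its separatrices, and $d(\sigma)$ tends to a limit $d_\epsilon(a)$ that is continuous in $a$. At the same time $M\to+\infty$ by \eqref{M0}, because the time spent near $x=0$ is unbounded. So $d$ is decreasing near $\log\epsilon$.

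By the behavior of solutions described after \eqref{sep}, these separatrices converge to $y_*$ as $\epsilon\to0$. Thus $d_\epsilon(a)\to d_*(a)$. By \eqref{split}, for small $\epsilon$ the set $\{a:d_\epsilon(a)>0\}$ has a boundary point close to $a_0$. At this boundary point, $d(\sigma_2)<0$ for some $\sigma_2<\sigma_1$. Move $a$ slightly into the set. Then $d$ is positive near $\log\epsilon$, negative at $\sigma_2$ and positive at $\sigma_1$. This gives two limit cycles.

\emph{The elliptic case $\frac12<l<1$.} Here $0<\lambda<1$. Let first $\mu_0=\mu_1=0$. By \eqref{Z}, on each half the solutions below $y_*$ are labelled by $\theta\in\mathbb R$ through
\begin{equation}\label{label}
s=\tfrac2\lambda\log|x|+\theta+o(1),\qquad x\to0 .
\end{equation}
Their values $\hat s_\pm(\theta)$ at $x=\pm V$ depend continuously on $a$, and they increase to the values of the separatrix as $\theta\to\infty$.

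Take $a=a_0$. The function $p=\partial s/\partial\theta$ satisfies \eqref{p}. The function $\log(pw)-\lambda s$ has derivative $x\chi/w$ and tends to $\log(\lambda/2)-\lambda\theta$ as $x\to0$. Hence
\[
\Lambda_\pm(\theta):=\log(\Phi_\pm'p_\pm)+\lambda\theta=\log\frac\lambda2+\psi_\pm(\hat s_\pm)+\int_0^{\pm V}\frac{x\chi}w\,dx .
\]
As in the proof of \eqref{M1},
\[
\mp\Lambda_\pm'=\int_0^Vk'p\,d\xi+\beta_\pm p_\pm .
\]
This is positive for large $\theta$. If $\lambda>\frac12$, the reason is that $\beta_\pm>0$. If $\lambda\le\frac12$, it follows from the argument for Lemma \ref{lem:basic}(b). Put
\[
H_\pm(\theta)=-\Phi_\pm(\hat s_\pm(\theta))=\e^{-\lambda\theta}\int_0^\infty\e^{\Lambda_\pm(\theta+u)-\lambda u}\,du .
\]
For large $\theta$, the function $\e^{\lambda\theta}H_+$ is then strictly decreasing, and $\e^{\lambda\theta}H_-$ is strictly increasing. Choose a large $\theta_*$, and define $L$ by $H_-(\theta_*+L)=H_+(\theta_*)$. Then $\theta_*+L$ is also large, and $\hat d(\theta):=H_-(\theta+L)-H_+(\theta)$ satisfies
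\begin{equation}\label{outer}
\hat d(\theta_*+1)>0>\hat d(\theta_*-1).
\end{equation}
Now fix $a>a_0$ so close to $a_0$ that \eqref{inner} and \eqref{outer} persist. By \eqref{split}, there is $\sigma_2<\sigma_1$ with $d(\sigma_2)<0$.

Finally, take $\mu_0=-\epsilon^2$ and $\mu_1=b\epsilon$, with $b^2<2\lambda$. Then
\[
G=Q+O\bigl((\epsilon+|x|)^3\bigr),\qquad Q=\epsilon^2-b\epsilon x+\tfrac12\lambda x^2\ge c(\epsilon+|x|)^2 .
\]
For fixed $x$ with $\pm x>0$, an elementary integration gives, as $\epsilon\to0$,
\[
\int_0^x\frac{x\,dx}Q=\frac2\lambda\log\frac{|x|}\epsilon+c_\pm+o(1),\qquad c_+-c_-=\frac{2\pi b}{\lambda\sqrt{2\lambda-b^2}} .
\]
The difference $c_+-c_-$ is the principal value that appears in the entry-exit formula of \cite{HK}, up to sign and scaling. It takes all real values, and we choose $b$ so that $c_--c_+=L$.

Consider the solution with $y_0=\epsilon^{2/\lambda}\e^{\theta-c_+}$, and put $\bar y=y_0\exp\int_0^xx\,dx/G$. For small $\epsilon$ and $|x|$ we have $x/G-x/Q=O(1)$, so $y\le\bar y\le C(\epsilon+|x|)^{2/\lambda}$. Therefore
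\[
0\le\log\bar y-s=\int_0^x\frac{xy}{Gw}\,dx\le C(\epsilon+|x|)^{2/\lambda-2},
\]
where the exponent is positive. By \eqref{label}, as $\epsilon\to0$ this solution converges to the one labelled $\theta$ on $x>0$, and to the one labelled $\theta+L$ on $x<0$. Its displacement thus converges to $\hat d(\theta)$.

For small $\epsilon$, the function $d$ consequently has the signs $+,-,+,-$ at the four decreasing values $\sigma_1$, $\sigma_2$ and $\frac2\lambda\log\epsilon-c_++\theta_*\pm1$. This gives three limit cycles and completes the proof of Theorem \ref{thm:quad}. \qed

\subsection{Proof of Corollary \ref{cor:four}}
By density, it suffices to consider the systems just constructed in the elliptic case. The fourth cycle comes from the classical argument of Shi \cite{Shi} and of Chen and Wang \cite{CW}.

Since $M$ has a zero, Lemma \ref{lem:basic}(c) gives $m>0$, and hence $b>0$. Put $W=1+aX+Y$. On the line $W=0$ we have $\dot W=a\dot X$, and there $\dot X$ is a small perturbation of the positive quadratic polynomial $1+2l\delta X+lX^2$. So the half-plane $W<0$ is invariant in backward time, and the three cycles above lie in $W>0$. The only singular point in $W\le0$ is $(0,-\epsilon^{-2})$. Its determinant is $\epsilon^{-2}-1>0$ and its trace is $\delta-b/\epsilon<0$, so it is a sink.

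The polynomial $g$ in \eqref{chart} has a single real root, which is close to $-(1-l)/a$. The eigenvalues there are close to $-(1-l)^2/a$ and $l(1-l)/a$. As $a\ne0$, there are no further singularities at infinity. So the closure of $\{W<0\}$ in the Poincar\'e disc contains exactly one singular point at infinity. It is a hyperbolic saddle, and both of its separatrices on the equator leave this closed set.

Take a regular orbit in the basin of the sink that is not a separatrix of this saddle. Its $\alpha$-limit set is invariant and lies in the closure of $\{W<0\}$. It therefore contains no regular point of the equator. It cannot contain the saddle, since it would then contain a separatrix on the equator. Nor does it contain the sink. By the Poincar\'e--Bendixson theorem it is a periodic orbit, which surrounds the sink and is isolated by analyticity. \qed

\end{document}
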